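\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cnv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dt}{\Delta}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}

\title[Rank and comparison in crossed products]{A short proof of the
Osaka--Phillips theorem on crossed products by automorphisms with the
tracial Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}
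\subjclass[2020]{Primary 46L55; Secondary 46L35, 46L40.}

\begin{document}

\begin{abstract}
Let $A$ be an infinite dimensional simple unital C*-algebra with real
rank zero whose projections are ordered by traces, and let $\af$ be an
automorphism with the tracial Rokhlin property. We give a short proof
that $C^*(\Z,A,\af)$ has real rank zero and stable rank one, and that
its projections are ordered by traces. The proof uses only the basic
properties of real rank zero. It requires no approximately central
elements in the crossed product, and it does not assume that $A$ has
stable rank one.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

We give a short and elementary proof of the following result of Osaka
and Phillips (Theorems~3.5, 4.5, and~5.3 of~\cite{OP}).

\begin{thm}\label{Main}
Let $A\not\cong\C$ be a stably finite simple unital C*-algebra with real
rank zero, over which the order on projections is determined by traces.
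If $\af\in\Aut(A)$ has the tracial Rokhlin property, then
$B=C^*(\Z,A,\af)$ has real rank zero and stable rank one, and the order
on projections over $B$ is determined by traces.
\end{thm}

The exclusion of $\C$ is tacit in~\cite{OP}; see the discussion after
Definition~\ref{TRP}. For the conclusion about stable rank, \cite{OP}
also assumes that $A$ has stable rank one. We do not need this. Its
redundancy already follows from the cancellation theorem of Ara and
Pardo~\cite{AP}, so what is new here is the proof.

We keep the outline of~\cite{OP}, which goes back to Phillips~\cite{Ph}
and Putnam~\cite{Pt}: compress to the middle of a Rokhlin tower, and use
comparison to dispose of the remainder. Three changes remove most of the
work.

First, the real rank argument in~\cite{OP} depends on a projection which
nearly commutes with a given selfadjoint element of $B$. Its
construction (Lemmas~4.1--4.4 there) passes through an auxiliary finite
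group action. We need no such projection. We perturb the element to the
form
\[
\begin{pmatrix} * & * & \ep s^* \\ * & d & 0 \\ \ep s & 0 & 0
\end{pmatrix},
\]
with $d$ invertible and $s$ an equivalence between the first and third
blocks. This matrix is invertible however large the starred entries are.

Second, we attach to a tower the column $w=(u^{-j}e_j)_j$. The space
$w^*M_n(A)w$ is exactly a C*-subalgebra of $B$, so neither the tower nor
the standard unitary $u$ has to be corrected. The same column carries
comparison of projections from $M_n(A)$ to $B$. This replaces the
divisibility and Riesz decomposition theorems used in~\cite{OP}.

Third, one observation about spectral projections, Lemma~\ref{Split},
serves for all three conclusions, and replaces the tracial estimates for
functional calculus. Simplicity of $B$ and the description of its traces
are not used; they come out as a corollary. Beyond textbook material,
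the only results we quote are the permanence properties and
characterizations of real rank zero in~\cite{BP}.

The closest later work is that of Wang~\cite{Wg}, who simplified the
method of~\cite{OP} and extended it to amenable groups. Permanence of
real rank zero and stable rank one has also been proved for centrally
large subalgebras by Archey and Phillips~\cite{ArPh}, and for weak
tracial approximation, in the presence of strict comparison of positive
elements, by Elliott, Li, Niu, and Wang~\cite{ELNW}. The latter paper
also obtains stable rank one for crossed products without assuming it
for the coefficient algebra. These two frameworks cover many algebras
without projections, about which we say nothing. Both are built on
cutting down by approximately central positive elements.

Section~\ref{S1} contains the definitions and two lemmas on projections.
Section~\ref{S2} contains the arguments with the column $w$.
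Sections~\ref{S3}, \ref{S4}, and~\ref{S5} deal with the order on
projections, the real rank, and the stable rank. The sources of
individual ideas are given where they are used.

\section{Projections and the tracial Rokhlin property}\label{S1}

We first fix notation and prove the lemma on spectral projections. Then
we put the tracial Rokhlin property in the form we will use.

\begin{ntn}
For a unital C*-algebra $C$, let $T(C)$ be its space of tracial states.
These are extended, without normalization, to $\Mi(C)=\bigcup_k M_k(C)$.
A \emph{projection over $C$} is a projection in $\Mi(C)$. We write
$\sim$ and $\precsim$ for Murray--von Neumann equivalence and
subequivalence, and $V(C)$ for the semigroup of equivalence classes
$[p]$. The order on projections over $C$ is \emph{determined by} a set
$\Dt\subset T(C)$ if $p\precsim q$ whenever $\tau(p)<\tau(q)$ for all
$\tau\in\Dt$. It is \emph{determined by traces} if this holds for
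$\Dt=T(C)$.
\end{ntn}

A unital C*-algebra has real rank zero if its invertible selfadjoint
elements are dense in its selfadjoint part, and stable rank one if its
invertible elements are dense. By Section~2 of~\cite{BP}, real rank zero
is equivalent to density of the selfadjoint elements with finite
spectrum in the selfadjoint part, and it passes to matrix algebras and
to corners.

We use two elementary facts. Projections at distance less than $1$ are
unitarily equivalent. Also, if $b\in C$ and $f\in C$ is a projection
such that $fb^*bf$ is invertible in $fCf$, then $v=bf(fb^*bf)^{-1/2}$
satisfies
\begin{equation}\label{Polar}
v^*v=f,\qquad v\in bC,\qquad bf=v|bf|.
\end{equation}
In particular, $f\precsim q$ for every projection $q$ with $qb=b$. (We
allow $f=0$.)

\begin{lem}\label{Split}
Let $C$ be a C*-algebra, and let $D\subset C$ be a C*-subalgebra with
real rank zero and with identity $p$. Let $b\in C$ and $\ep>0$ satisfy
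$\dist(pb^*bp,D)<\ep^2/2$. Then there are projections $f,r\in D$ such
that $f+r=p$, $\|br\|<\ep$, and $fb^*bf$ is invertible in $fCf$.
\end{lem}

\begin{proof}
Choose a selfadjoint $h\in D$ with finite spectrum such that
$\gamma=\|pb^*bp-h\|<\ep^2/2$. Let $f\in D$ be its spectral projection
for $[\ep^2/2,\infty)$, and let $r=p-f$. Then
\[
rb^*br\le(\ep^2/2+\gamma)r
\qquad\text{and}\qquad
fb^*bf\ge(\ep^2/2-\gamma)f. \qedhere
\]
\end{proof}

The next lemma is well known.

\begin{lem}\label{Small}
Let $A$ be an infinite dimensional simple unital C*-algebra with real
rank zero. For every nonzero projection $q\in A$ and every $\ep>0$,
there is a nonzero projection $x\le q$ with $\tau(x)<\ep$ for all
$\tau\in T(A)$.
\end{lem}

\begin{proof}
Since $A$ is isomorphic to a corner of a matrix algebra over $qAq$, we
have $qAq\ne\C q$. So $qAq$ contains a projection $p\ne0,q$. By
simplicity there is a nonzero $b\in(q-p)Ap$. Lemma~\ref{Split}, with
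$D=pAp$ and with $\|b\|$ in place of $\ep$, gives a nonzero projection
$f\le p$, and $f\precsim q-p$ by~\eqref{Polar}. Thus
$\tau(f)\le\tau(q)/2$ for all $\tau\in T(A)$. Now iterate.
\end{proof}

\begin{dfn}[Definition~1.1 of~\cite{OP}]\label{TRP}
An automorphism $\af$ of a stably finite simple unital C*-algebra $A$
has the \emph{tracial Rokhlin property} if, given a finite set
$S\subset A$, $\dt>0$, $n\ge0$, and a nonzero positive $x\in A$, one can
find mutually orthogonal projections $e_0,\dots,e_n\in A$ such that:
\begin{itemize}
\item[(1)] $\|\af(e_j)-e_{j+1}\|<\dt$ whenever $j$ and $j+1$ are both
indices.
\item[(2)] $\|e_ja-ae_j\|<\dt$ for all $j$ and all $a\in S$.
\item[(3)] $1-\sum_je_j$ is equivalent to a projection in
$\overline{xAx}$.
\end{itemize}
\end{dfn}

Read literally, the definition holds for $A=\C$, with all $e_j=0$. The
crossed product is then the algebra of continuous functions on the
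circle, so this case has to be excluded. The definition never holds for
$A=M_k$ with $k\ge2$: if $\dt<1$ and $n\ge k$, then the $e_j$ have equal
rank and hence vanish, so (3) fails for $x$ of rank one. The algebra in
Theorem~\ref{Main} is therefore infinite dimensional.

\begin{dfn}
Let $J\subset\Z$ be a finite interval, let $S\subset A$ be finite, and
let $0<\dt<1$. An \emph{$(S,\dt)$-tower over $J$} is a family
$(e_j)_{j\in J}$ of mutually orthogonal projections in $A$ which
satisfies (1) and~(2) of Definition~\ref{TRP}, and such that
$\tau\big(1-\sum_je_j\big)<\dt$ for all $\tau\in T(A)$.
\end{dfn}

Under the hypotheses of Theorem~\ref{Main}, such towers always exist:
apply Definition~\ref{TRP} to a projection $x$ from Lemma~\ref{Small},
and shift the indices. So it is enough to work in the following setting.

\begin{cnv}\label{Standing}
From now on, $A$ is an infinite dimensional simple unital C*-algebra
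with real rank zero, the order on projections over $A$ is determined by
traces, and $\af\in\Aut(A)$ has $(S,\dt)$-towers over $J$ for all $S$,
$\dt$, and $J$. We set $B=C^*(\Z,A,\af)$. We let $u\in B$ be the
standard unitary, so that $uau^*=\af(a)$, and we let $E\colon B\to A$ be
the standard conditional expectation. Finally, we set
\[
\Dt=\{\tau\circ E\colon \tau\in T(A),\ \tau\circ\af=\tau\}\subset T(B).
\]
\end{cnv}

The space $T(A)$ is not empty, since otherwise $1\precsim0$. Averaging
shows that $\Dt$ is not empty. It is weak* compact, and its members are
faithful, because $A$ is simple and $E$ is faithful. Hence
$\min_{\tau\in\Dt}\tau(c)>0$ for every nonzero positive $c\in\Mi(B)$. If
$(e_j)_{j\in J}$ is a tower, then $\af(e_j)\sim e_{j+1}$, and so
\begin{equation}\label{Level}
\tau(e_j)\le 1/\card(J)\qquad\text{for $j\in J$ and $\tau\in\Dt$.}
\end{equation}
The assumptions of Convention~\ref{Standing} pass to
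$\mathrm{id}\otimes\af$ on $M_k\otimes A$, using the towers
$(1\otimes e_j)_j$. The crossed product is then $M_k(B)$.

\section{Subalgebras and comparison from a tower}\label{S2}

This section contains the counterparts of Proposition~2.4 and Lemma~2.5
of~\cite{OP}. Both come from one column matrix. The underlying idea of
factoring through $M_n(A)$ along a tower is familiar from the theory of
Rokhlin dimension~\cite{HWZ}.

Given mutually orthogonal projections $e_0,\dots,e_{n-1}\in A$, let $w$
be the $n\times1$ matrix over $B$ with entries $u^{-j}e_j$, for
$0\le j<n$. Then
\begin{equation}\label{Column}
w^*w=\sum_{j=0}^{n-1}e_j
\qquad\text{and}\qquad
ww^*=\diag\big(e_0,\af^{-1}(e_1),\dots,\af^{-(n-1)}(e_{n-1})\big).
\end{equation}
Thus $w$ is a partial isometry, and its range projection $g=ww^*$ lies
in $M_n(A)$.

In the next two proofs, $J$ and $S$ are chosen first, and $\dt$ is
chosen last. We write $y\approx z$ if $\|y-z\|\le K\dt$ for a constant
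$K$ which depends neither on $\dt$ nor on the $(S,\dt)$-tower. For
example,
\begin{equation}\label{Shift}
ae_j\approx e_ja \quad (a\in S)
\qquad\text{and}\qquad
u^le_j\approx e_{j+l}u^l \quad (j,\ j+l\in J).
\end{equation}

\begin{prp}\label{CompA}
If $p$ and $q$ are projections over $A$, and $\tau(p)<\tau(q)$ for all
$\tau\in\Dt$, then $p\precsim q$ over $B$.
\end{prp}

\begin{proof}
Passing to a matrix algebra, we may assume $p,q\in A$. By compactness of
$\Dt$ and Lemma~\ref{Small}, we can write $q=q_0+x$ for projections
$q_0,x\in A$, with $x\ne0$ and $\tau(p)<\tau(q_0)$ for all $\tau\in\Dt$.

For $a\in A$ set
$\pi_n(a)=\diag\big(a,\af^{-1}(a),\dots,\af^{-(n-1)}(a)\big)$. There is
$n$ such that $\tau(\pi_n(p))<\tau(\pi_n(q_0))$ for all $\tau\in T(A)$.
(This is the averaging argument of Lemma~2.2 of~\cite{OP}.) Indeed, if
the inequality fails for some $\tau_n$ for every $n$, then any weak*
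cluster point $\sigma$ of the sequence
$\frac1n\sum_{j=0}^{n-1}\tau_n\circ\af^{-j}$ is an invariant tracial
state with $\sigma(p)\ge\sigma(q_0)$, a contradiction. Fix such an $n$,
and write $\pi=\pi_n$. Comparison in $A$ gives $v\in M_n(A)$ with
\[
v^*v=\pi(p)\qquad\text{and}\qquad\pi(q_0)v=v.
\]

Let $S$ consist of $p$, $q_0$, and the entries of $v$. Take an
$(S,\dt)$-tower over $\{0,\dots,n-1\}$, with
$\dt<\min_{\tau\in T(A)}\tau(x)$. Let $w$ be its column, and set
$e=w^*w$ and $g=ww^*$. Comparison in $A$ gives $s\in A$ with $s^*s=1-e$
and $xs=s$. By~\eqref{Shift}, we have $wa\approx\pi(a)w$ for $a\in S$.
Also $g\approx\diag(e_0,\dots,e_0)$, whence $gv\approx vg$. So
$y=q_0w^*vw$ satisfies $y\approx w^*\pi(q_0)vw=w^*vw$, and
\[
y^*y\approx w^*v^*gvw\approx w^*v^*vgw=w^*\pi(p)w\approx ep.
\]
Set $z=(y+s)p$. Since $q_0x=0$, we have $y^*s=0$. Therefore
\[
qz=z\qquad\text{and}\qquad z^*z=p(y^*y+1-e)p\approx p.
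\]
For small $\dt$, the element $z^*z$ is invertible in $pBp$, and
\eqref{Polar} gives $p\precsim q$.
\end{proof}

\begin{lem}\label{Approx}
Let $F\subset B$ be finite and let $\ep>0$. There are a projection
$p\in A$ and a C*-subalgebra $D\subset B$ with real rank zero and with
identity $p$, such that:
\begin{itemize}
\item[(1)] $\tau(1-p)<\ep$ for all $\tau\in\Dt$.
\item[(2)] $\dist(pbp,D)<\ep$ for all $b\in F$.
\item[(3)] Every projection in $D$ is equivalent over $B$ to a
projection over $A$.
\end{itemize}
\end{lem}

\begin{proof}
By density, we may assume that there are $m\ge1$ and a finite set
$S\subset A$ such that each element of $F$ has the form
$\sum_{|l|\le m}a_lu^l$ with all $a_l\in S$. Fix $n>4m/\ep$, and take an
$(S,\dt)$-tower over $\{-m,\dots,n+m-1\}$, with $\dt<\ep/2$. Let $w$ be
the column of the middle levels $e_0,\dots,e_{n-1}$. Set $p=w^*w$,
$g=ww^*$, and
\[
D=w^*M_n(A)w=\sum_{i,j=0}^{n-1}e_iAu^{i-j}e_j.
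\]
The map $d\mapsto wdw^*$ is an isomorphism from $pBp$ onto $gM_n(B)g$,
and it carries $D$ onto $gM_n(A)g$. So $D$ is a C*-algebra with real
rank zero and identity $p$. Since $f\sim wfw^*$ for every projection
$f\in D$, we have~(3). By~\eqref{Level}, we have
$\tau(1-p)<\dt+2m/n<\ep$ for $\tau\in\Dt$, which is~(1).

For $a\in S$, $|l|\le m$, and $0\le j<n$, the relations~\eqref{Shift}
give
\[
pau^le_j\approx pe_{j+l}au^le_j.
\]
The right hand side is in $D$ if $0\le j+l<n$, and is zero otherwise.
Summing over $j$ and $l$, we get~(2) when $\dt$ is small enough.
\end{proof}

\section{Order on projections in the crossed product}\label{S3}

To compare projections over $B$, we trap each of them between two
projections over $A$ with nearly the same traces. The proof of
Theorem~3.5 of~\cite{OP} follows the same plan. Here both bounds come
from a single application of Lemma~\ref{Split}.

\begin{lem}\label{Sandwich}
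Let $q$ be a projection over $B$ and let $\ep>0$. There are projections
$f$ and $h$ over $A$ such that $f\precsim q\precsim f\oplus h$ over $B$,
and $\tau(h)<\ep$ for all $\tau\in\Dt$.
\end{lem}

\begin{proof}
Passing to a matrix algebra, we may assume $q\in B$. Apply
Lemma~\ref{Approx} with $F=\{q\}$ and tolerance $\min(\ep,\frac12)$, and
set $h=1-p$. Lemma~\ref{Split}, with $b=q$ and with $1$ in place of
$\ep$, gives $p=f_0+r$ with $\|qr\|<1$, and $f_0\precsim q$
by~\eqref{Polar}. Since $\|qrq\|<1$, the element $q(1-r)q$ is invertible
in $qBq$. So \eqref{Polar} also gives $q\precsim1-r=f_0+h$. By
Lemma~\ref{Approx}(3), $f_0$ is equivalent to a projection $f$ over $A$.
\end{proof}

\begin{thm}\label{Order}
In the setting of Convention~\ref{Standing}, the order on projections
over $B$ is determined by $\Dt$. In particular, it is determined by
traces.
\end{thm}

\begin{proof}
Let $q_1$ and $q_2$ be projections over $B$ with $\tau(q_1)<\tau(q_2)$
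for all $\tau\in\Dt$. By compactness, there is $\ep>0$ with
$\tau(q_1)+2\ep<\tau(q_2)$ for all $\tau\in\Dt$. Choose $f_i$ and $h_i$
for $q_i$ as in Lemma~\ref{Sandwich}. For $\tau\in\Dt$,
\[
\tau(f_1\oplus h_1)<\tau(q_1)+\ep<\tau(q_2)-\ep<\tau(f_2).
\]
Proposition~\ref{CompA} now gives
$q_1\precsim f_1\oplus h_1\precsim f_2\precsim q_2$.
\end{proof}

\section{Real rank of the crossed product}\label{S4}

We next show that $B$ has real rank zero. As in~\cite{OP}, where a lemma
of Goodearl~\cite{Gd} is used, the remainder is paired with a projection
on which the given element is small. Triangular matrices like the one
below occur in the stable rank arguments of~\cite{Ph} and~\cite{OP}. In
the selfadjoint problem, they make it unnecessary to split off the
remainder as an approximate direct summand.

\begin{thm}\label{RR}
In the setting of Convention~\ref{Standing}, the algebra $B$ has real
rank zero.
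\end{thm}

\begin{proof}
Let $a\in B$ be selfadjoint and not invertible, and let $\ep>0$. Set
\[
b=(a-\ep)_+-(-a-\ep)_+\qquad\text{and}\qquad c=(1-|a|/\ep)_+.
\]
Then $b=b^*$, $\|a-b\|\le\ep$, $cb=0$, and $0\le c\le1$. Since $0$ is in
the spectrum of $a$, we have $c\ne0$, so
$\eta=\min_{\tau\in\Dt}\tau(c)>0$. Apply Lemma~\ref{Approx} with
$F=\{b,b^2\}$ and tolerance $\min(\ep,\ep^2/2,\eta/2)$, getting $p$ and
$D$. Set $q=1-p$. Apply Lemma~\ref{Split} to $b$ and $D$, getting
$p=f+r$ with $\|br\|<\ep$.

The partial isometry $v$ of~\eqref{Polar} is in $bB$. So $cv=0$, and
hence $vv^*+c\le1$. For $\tau\in\Dt$, we get
$\tau(f)=\tau(vv^*)\le1-\eta$, and therefore
\[
\tau(r)=1-\tau(f)-\tau(q)>\eta/2>\tau(q).
\]
By Theorem~\ref{Order}, there is $s\in B$ such that $s^*s=q$ and
$t=ss^*\le r$.

The algebra $fDf$ has real rank zero, and $\dist(fbf,fDf)<\ep$. So there
is a selfadjoint $d$, invertible in $fDf$, with $\|d-fbf\|<\ep$. Define
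a selfadjoint element of $B$ by
\[
b'=(1-r)b(1-r)+(d-fbf)+\ep(s+s^*+r-t).
\]
We have $\|b-(1-r)b(1-r)\|<2\ep$, and $s+s^*+r-t$ is a unitary in
$(q+r)B(q+r)$. Thus $\|a-b'\|<5\ep$. With respect to the decomposition
$1=q+(p-t)+t$,
\[
b'=\begin{pmatrix}
* & * & \ep s^*\\
* & d+\ep(r-t) & 0\\
\ep s & 0 & 0
\end{pmatrix}.
\]
The middle entry is invertible in its corner, because $p-t=f+(r-t)$.
Multiplying $b'$ on the right by the unitary $s+s^*+p-t$ gives an upper
triangular matrix with diagonal entries $\ep q$, $d+\ep(r-t)$, and
$\ep t$. So $b'$ is invertible.
\end{proof}

We recover Corollaries~1.14 and~4.6 of~\cite{OP} in the present setting.

\begin{cor}
The algebra $B$ is simple, and $T(B)=\Dt$.
\end{cor}

\begin{proof}
By Lemma~\ref{Split}, with $D=B$, a nonzero ideal contains a nonzero
projection $f$. By Theorem~\ref{Order}, we have
$1\precsim f\oplus\dots\oplus f$ if there are enough summands. So the
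ideal is $B$.

If $\sigma\in T(B)$, then $\sigma\circ E$ is in $\Dt$ and agrees with
$\sigma$ on $A$. By Lemma~\ref{Sandwich}, these two traces agree on all
projections in $B$. The projections span a dense subspace, so
$\sigma=\sigma\circ E$.
\end{proof}

\section{Stable rank of the crossed product}\label{S5}

Stable rank one follows from the previous two theorems by way of
cancellation. Both steps are known in general; see~\cite{AP} for
cancellation, and~\cite{BH} for the passage from cancellation to stable
rank one. We include direct proofs based on Lemma~\ref{Split}.

\begin{lem}\label{SmallCanc}
Let $x,y,c\in V(B)$ satisfy $x+c=y+c$, and suppose $2\tau(c)<\tau(x)$
for all $\tau\in\Dt$. Then $x=y$.
\end{lem}

\begin{proof}
Let $g\in M_k(B)$ be a projection of class $x+c$. It has subprojections
$c_1$ and $c_2$, both of class $c$, with $[g-c_1]=x$ and $[g-c_2]=y$. By
Theorem~\ref{RR}, we may apply Lemma~\ref{Split} with
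$D=(g-c_1)M_k(B)(g-c_1)$, with $b=c_2$, and with $\ep=\frac14$. We get
$g-c_1=f+r$, with $f\precsim c_2$ and $\|c_2r\|<\frac14$. Then
$\tau(r)\ge\tau(x)-\tau(c)>\tau(c)$ for $\tau\in\Dt$. So
Theorem~\ref{Order} gives a projection $t_1\le r$ of class $c$.

The element $h=(g-c_2)t_1(g-c_2)$ satisfies
$\|h-t_1\|\le2\|c_2t_1\|<\frac12$. Its spectrum therefore lies within
distance less than $\frac12$ of $\{0,1\}$. Its spectral projection $t_2$
for $(\frac12,\infty)$ satisfies $t_2\le g-c_2$ and $\|t_1-t_2\|<1$.
Hence $[t_2]=c$ and $[g-t_1]=[g-t_2]$. For $i=1,2$, the projections
$t_i$ and $c_i$ are orthogonal and both have class $c$, so
\[
[g-c_i]=[g-c_i-t_i]+c=[g-t_i].
\]
Thus $x=[g-t_1]=[g-t_2]=y$.
\end{proof}

\begin{prp}\label{Canc}
If $x,y,z\in V(B)$ and $x+z=y+z$, then $x=y$.
\end{prp}

\begin{proof}
If $x=0$, then $y=0$, because $B$ has a faithful trace. Otherwise,
$\eta=\min_{\tau\in\Dt}\tau(x)>0$. After adding a complement to both
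sides, we may assume that $z$ is a multiple of $[1]$. By~\eqref{Level},
a sufficiently tall tower with small $\dt$, together with its remainder,
writes $1$ as a sum of projections on which every $\tau\in\Dt$ is less
than $\eta/2$. Hence $z=c_1+\dots+c_N$, with $2\tau(c_i)<\tau(x)$ for
all $i$ and all $\tau\in\Dt$. Use Lemma~\ref{SmallCanc} to cancel the
$c_i$ one at a time.
\end{proof}

\begin{thm}\label{SR}
In the setting of Convention~\ref{Standing}, the algebra $B$ has stable
rank one.
\end{thm}

\begin{proof}
Let $b\in B$ and let $\ep>0$. Lemma~\ref{Split}, with $D=B$, gives
$1=f+r$ with $\|br\|<\ep$ and with $|bf|$ invertible in $fBf$. Write
$bf=v|bf|$ as in~\eqref{Polar}. Since $[r]+[f]=[1-vv^*]+[f]$,
Proposition~\ref{Canc} gives $s\in B$ with $s^*s=r$ and $ss^*=1-vv^*$.
Then $v+s$ is unitary, so
\[
bf+\ep s=(v+s)(|bf|+\ep r)
\]
is invertible. Its distance from $b$ is less than $2\ep$.
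\end{proof}

Theorems~\ref{Order}, \ref{RR}, and~\ref{SR} together prove
Theorem~\ref{Main}.

\end{document}
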